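\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Sx}{\mathcal{S}_x}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Optimal expansions for nonparametric regression\\ with generated covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local linear regression on covariates estimated in a first stage. Given the accuracy and the local entropy of that stage, we determine the optimal exponent of the remainder in the stochastic expansion around the oracle estimator. This sharpens, and in part corrects, the main theorem of Mammen, Rothe and Schienle (2012). For stable first stages we remove the entropy penalty without splitting the sample. In two-stage regression with a local polynomial first stage, we obtain a linear expansion whenever the first-stage error is polynomially smaller than the second-stage bandwidth, and we show that no such expansion exists once the first-stage noise reaches that bandwidth. The generated covariate need not be a sufficient index.
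\end{abstract}

\section{Introduction}

Control variables, propensity scores and fitted conditional means are often estimated first and then used as covariates in a nonparametric regression [Newey, Powell and Vella (1999), Lewbel and Linton (2002), Wu et al.\ (2026)]. The basic general result on such procedures is Theorem~1 of Mammen, Rothe and Schienle (2012), henceforth MRS. It expands the local linear estimator around the oracle estimator, which knows the true covariates. Its two leading terms are linear in the first-stage error. Its remainder has three parts, one of which grows with the entropy of the first stage. MRS give no lower bound, and in their Remark~2 they conjecture that information on how the first stage depends on the data would give better rates.

In this paper we find the optimal exponent of the remainder and confirm the conjecture. Theorem~\ref{th1} uses a single leading term, the change in the population local linear fit. Two of the three remainder terms then disappear, and the third is refined. The theorem needs no continuity condition and no smoothness of the regression function, and it allows every entropy exponent. Corollary~\ref{cor1} gives the linear form. Theorem~\ref{th2} shows that both results are optimal for all values of the parameters. It also shows that the rate stated by MRS is false in general when the generated covariate is not a sufficient index. Theorem~\ref{th3} replaces entropy by a bound on the jackknife variance of the first stage. With leave-one-out covariates, the remainder then has the same exponent as for a nonrandom first stage.

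We apply these results to a local polynomial first stage in $p$ variables, with bandwidth $n^{-\theta}$, computed from the same sample. For a second-stage bandwidth $n^{-1/5}$, the argument of MRS requires $p\theta<3/10$. With a smoother design and kernel than theirs, we reach $p\theta<3/5$, and we prove that this limit is exact. For a sufficient index and $p\ge3$, the oracle property then needs more than $2p/3$ derivatives of the first-stage function, compared with $4p/3$ in MRS.

The closest later work is Wu et al.\ (2026), who split the sample and construct debiased estimators. For the plug-in estimator, their calculation gives the sufficient condition $p\theta<2/5$, or more than $p$ derivatives, under a strengthened form of the continuity condition of MRS. Mammen, Rothe and Schienle (2016), Hahn and Ridder (2013) and Escanciano, Jacho-Ch\'avez and Lewbel (2014) treat semiparametric targets. Lee (2018) treats partial means. Her remainder contains an entropy penalty, and also the exponent called $\kappa_4$ below.

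Our paper also draws on work on algorithmic stability; see Bousquet, Klochkov and Zhivotovskiy (2020) and Nguyen-Cung and Nguyen (2026) for moment bounds under bounded differences. Chen, Syrgkanis and Austern (2022) use stability in place of sample splitting for root-$n$ estimation. The bias caused by the influence of an observation on its own fitted value is studied by Cattaneo and Jansson (2018).

Section~2 introduces the estimators and Section~3 the examples. The general results are in Section~4, and Section~5 applies them. Section~6 concludes, and the Appendix contains the proofs.

\section{Nonparametric regression with generated covariates}

We observe i.i.d.\ copies $Z_1,\dots,Z_n$ of $Z=(Y,S,T)$, where $T$ holds any auxiliary variables used in the first stage. The model is
\[
Y=m_0(R)+\varepsilon,\qquad R=r_0(S)\in\IR^d,\qquad \E(\varepsilon\mid R)=0 .
\]
Put $\rho(S)=\E(\varepsilon\mid S)$. We call $R$ a \emph{sufficient index} if $\rho=0$.

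Let $H=\operatorname{diag}(h_1,\dots,h_d)$ contain the bandwidths, and put $|H|=\det H$ and $N=n|H|$. For a kernel $\mathcal K$, let $K(u)=\prod_j\mathcal K(u_j)$, $w(u)=(1,u^T)^T$ and $\psi=Kw$. The local linear estimator at $x$ based on covariates $X_1,\dots,X_n$ is
\begin{equation}\label{ll}
e_1^T\Bigl(\frac1N\sum_i\psi(U_i)w(U_i)^T\Bigr)^{-1}\frac1N\sum_i\psi(U_i)Y_i,\qquad U_i=H^{-1}(X_i-x),
\end{equation}
with a generalized inverse if necessary. The \emph{real} estimator $\hat m(x)$ uses $X_i=\hat r(S_i)$, where $\hat r$ estimates $r_0$. The \emph{oracle} estimator $\tilde m(x)$ uses $X_i=R_i$. The arguments $U_i$, the matrix $M$ and the vector $b$ in \eqref{ll} carry the same accent as the estimator, so that $\hat m=e_1^T\hat M^{-1}\hat b$.

We write $P$ for integration over a new observation $Z$, with all estimated functions held fixed. For a function $r$, put $U_r=H^{-1}(r(S)-x)$, $U_0=U_{r_0}$ and
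\[
M(x,r)=|H|^{-1}P[\psi(U_r)w(U_r)^T],\qquad b(x,r)=|H|^{-1}P[\psi(U_r)Y].
\]
The population fit and its change are
\[
m_h(x,r)=e_1^TM(x,r)^{-1}b(x,r),\qquad \Psi(x,r)=m_h(x,r)-m_h(x,r_0).
\]

\section{Motivating examples}

\subsection{The generic example: Two-stage regression}

Here $d=1$ and the covariate is itself a regression function:
\begin{equation}\label{two}
T=r_0(S)+\zeta,\qquad \E(\zeta\mid S)=0 .
\end{equation}
Both stages use the same observations, and $\zeta$ may be correlated with $\varepsilon$. Reducing the bias of $\hat r$ requires undersmoothing, which raises its entropy. This is why the entropy penalty matters.

\subsection{Censored regression and propensity scores}

Lewbel and Linton (2002) consider $T=\max\{0,\mu_0(S)-U\}$ with $U$ independent of $S$, and regress $Y=\I\{T>0\}$ on $r_0(S)$. This is \eqref{two} with a sufficient index. In Wu et al.\ (2026), $T$ is a treatment indicator and $r_0$ is the propensity score. There one has no reason to expect $\rho=0$, so both cases are of interest.

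\section{Asymptotic properties}

For $a\in\IR^d$, let $a_{\min}=\min_ja_j$, $a_+=\sum_ja_j$ and $|a|_H=\max_j|a_j|/h_j$. Like MRS, we do not track logarithmic factors. We write $X_n\prec a_n$, or $X_n=O_\prec(a_n)$, if $\Pr(|X_n|>n^ca_n)=O(n^{-C})$ for all $c,C>0$. If such a bound holds uniformly over polynomially many variables, it holds for their maximum. The point $x$ ranges over a bounded set $I$, and
\[
\Sx=\{s:|r_0(s)-x|_H\le2\}.
\]

\subsection{Assumptions}

\begin{assumption}[Regularity]\label{a1}
(i) $R$ has a bounded density on a neighborhood of the closure of $I$. The smallest eigenvalue of $M(x,r_0)$ is bounded away from zero, uniformly in $x\in I$ and large $n$.
(ii) $\E(|Y|^k\mid S)$ is bounded for every $k$.
(iii) $\mathcal K$ is a symmetric Lipschitz density supported in $[-1,1]$.
(iv) $h_j\asymp n^{-\eta_j}$, with $\eta_j>0$ and $\eta_+<1$.
\end{assumption}

The eigenvalue bound is implicit in MRS. It holds on the whole support of $R$ if that support is a box on which the density is bounded below.

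\begin{assumption}[Accuracy]\label{a2}
For each $j$ there is $\delta_j>\eta_j$ with $\Pr(\|\hat r_j-r_{0,j}\|_\infty\le n^{-\delta_j})\to1$.
\end{assumption}

\begin{assumption}[Local complexity]\label{a3}
There are nonrandom sets $\mathcal M_{n,j}$ of functions within distance $n^{-\delta_j}$ of $r_{0,j}$ such that $\Pr(\hat r_j\in\mathcal M_{n,j})\to1$. For all $x\in I$ and $0<t\le n^{-\delta_j}$, their restrictions to $\Sx$ can be covered by $C_M\exp(t^{-\alpha_j}n^{\xi_j})$ sup-norm balls of radius $t$. Here $\alpha_j>0$ and $\xi_j\in\IR$.
\end{assumption}

These two conditions follow from Assumptions 2 and 3 of MRS, who use global covers and require $\alpha_j\le2$. We have no counterpart of their Assumption~4, a continuity condition on $r\mapsto\E(\rho(S)\mid r(S)=x)$. Put
\[
\lambda_j=n^{-\delta_j}/h_j,\qquad\lambda=\max_j\lambda_j,\qquad\nu_j=\alpha_j\delta_j+\xi_j .
\]
The next condition is an alternative to Assumptions \ref{a2} and \ref{a3}.

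\begin{assumption}[Stability]\label{a4}
Let $\delta_j>\eta_j$ for all $j$. The estimator $\hat r$ is a function of the sample, and for each $i$ there is an estimator $\hat r^{(i)}$ based on the observations other than $Z_i$. Let $\hat r^{(i,k)}$ be $\hat r^{(i)}$ with $Z_k$ replaced by $Z_k'$, where $Z_1',\dots,Z_n'$ is an independent copy of the sample. Uniformly in $i$ and $s$:
\begin{itemize}
\item[(i)] $\sup_t|\hat r(t)-r_0(t)|_H\prec\lambda$ and $\sup_t|\hat r^{(i)}(t)-r_0(t)|_H\prec\lambda$;
\item[(ii)] $\sum_k|\hat r(s)-\hat r^{(k)}(s)|_H^2\prec\lambda^2$ and $\sum_{k\ne i}|\hat r^{(i)}(s)-\hat r^{(i,k)}(s)|_H^2\prec\lambda^2$.
\end{itemize}
\end{assumption}

Part (ii) says that the jackknife variance at a fixed point is of no larger order than the squared accuracy. It does not require $\hat r$ to be linear in the data or smooth in $s$.

\subsection{The key stochastic expansion}

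Define
\begin{gather*}
\kappa_0=\tfrac12(1-\eta_+)+(\delta-\eta)_{\min},\qquad \kappa_1=\kappa_0-\tfrac12\max_j\nu_j,\\
\kappa_2=2\eta_{\min}+(\delta-\eta)_{\min},\qquad
\kappa_3=\delta_{\min}+(\delta-\eta)_{\min},\qquad
\kappa_4=2(\delta-\eta)_{\min}.
\end{gather*}
MRS state their expansion with remainder $O_P(n^{-\kappa})$ for $\kappa<\min\{\kappa_1,\kappa_2,\kappa_3\}$. Our exponent is
\[
\kappa^*=\min\{\kappa_0,\kappa_1^*\},\qquad
\kappa_1^*=\min_j\Bigl\{\delta_j-\eta_j+\frac{\max\{0,\,1-\eta_+-\nu_j\}}{\max\{2,\alpha_j\}}\Bigr\}.
\]

\begin{theorem}\label{th1}
Under Assumptions \ref{a1}--\ref{a3}, for every $\kappa<\kappa^*$,
\[
\sup_{x\in I}|\hat m(x)-\tilde m(x)-\Psi(x,\hat r)|=O_P(n^{-\kappa}).
\]
\end{theorem}

If all $\alpha_j\le2$ and $\max_j\nu_j\ge0$, then $\kappa^*\ge\kappa_1$. The entropy of each component is now paired with its own accuracy only, and $\kappa_2$ and $\kappa_3$ do not appear. They arise when $\Psi$ is linearized. With $D=r(S)-r_0(S)$ and $\psi'$ the Jacobian of $\psi$, let
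\begin{align*}
\Delta(x,r)&=|H|^{-1}P\bigl[e_1^TM(x,r_0)^{-1}\psi(U_0)\,D\bigr],\\
\Gamma(x,r)&=|H|^{-1}P\bigl[e_1^TM(x,r_0)^{-1}\psi'(U_0)H^{-1}D\,\rho(S)\bigr].
\end{align*}
These correspond to the two terms of MRS, except that $\Gamma$ differentiates $w$ as well as $K$.

\begin{proposition}\label{pr1}
Let Assumption \ref{a1} hold, with $\mathcal K$ twice continuously differentiable and $\delta_j>\eta_j$. Suppose that $m_0'$ is bounded on $I$, and that $\bar m=m_0(R)-m_0(x)-m_0'(x)^T(R-x)$ satisfies $|\bar m|\le C|R-x|^2$. Then, uniformly over $x\in I$ and all $r$ with $\|r_j-r_{0,j}\|_\infty\le n^{-\delta_j}$ for each $j$,
\[
\Psi(x,r)=-m_0'(x)^T\Delta(x,r)+\Gamma(x,r)+O\bigl(n^{-\kappa_2}+n^{-\kappa_3}+\|\rho\|_\infty n^{-\kappa_4}\bigr).
\]
\end{proposition}

Since $\kappa_4<\kappa_3$, we obtain the following.

\begin{corollary}\label{cor1}
Under the conditions of Theorem \ref{th1} and Proposition \ref{pr1},
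\[
\sup_{x\in I}|\hat m(x)-\tilde m(x)+m_0'(x)^T\Delta(x,\hat r)-\Gamma(x,\hat r)|=O_P(n^{-\kappa})
\]
for $\kappa<\min\{\kappa^*,\kappa_2,\kappa_3\}$ if $\rho=0$, and for $\kappa<\min\{\kappa^*,\kappa_2,\kappa_4\}$ in general.
\end{corollary}

For example, let $\rho=0$, $\eta=(1/6,1/6)$, $\delta=(1/3,1/2)$, $\nu=(0,1/3)$ and $\alpha_j\le2$. The limit on $\kappa$ in the linear expansion rises from $1/3$ to $1/2$.

\subsection{Optimality}

\begin{theorem}\label{th2}
Fix any $d,\eta,\delta,\alpha,\xi$ allowed above and a twice continuously differentiable kernel. Let $I=[0,1]^d$, with center $x$.
\begin{itemize}
\item[(a)] There are a model with $m_0=\rho=0$ and an estimator $\hat r$, satisfying Assumptions \ref{a1}--\ref{a3}, and a constant $c>0$, such that
\[
\liminf_n\Pr\bigl(|\hat m(x)-\tilde m(x)-\Psi_n|\ge c\,n^{-\kappa^*}/\log n\bigr)\ge c
\]
for every sequence of measurable functions $\Psi_n$ of $(\hat r,S_1,\dots,S_n)$. With $\kappa_0$ in place of $\kappa^*$, the same holds for a nonrandom $\hat r$.
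\item[(b)] Neither limit on $\kappa$ in Corollary \ref{cor1} can be raised.
\end{itemize}
\end{theorem}

Thus no other functional of $\hat r$, linear or not, improves the exponent in Theorem~\ref{th1}.

\begin{remark}
When $\alpha_j\le2$, the examples in the proof satisfy Assumptions 1--4 of MRS. In the example for $\kappa_4$, their leading terms coincide with ours. For $d=1$, $\eta=1/5$, $\delta=3/10$ and $\nu=0$, their Theorem~1 asserts a remainder $O_P(n^{-\kappa})$ for all $\kappa<2/5$, whereas in that example it has order $n^{-1/5}/\log^2n$. Their statement therefore needs the additional restriction $\kappa<\kappa_4$ when $\rho\ne0$. For the same parameters, Theorem~\ref{th1} gives every $\kappa<1/2$. By part (a), their $\kappa_1$ must also be capped at $\kappa_0$ if all $\nu_j$ are negative.
\end{remark}

\subsection{Stable first stages}

By Theorem~\ref{th2}, the entropy penalty cannot be reduced without further information on $\hat r$. Assumption~\ref{a4} removes it entirely. Let $\check m$ be the estimator \eqref{ll} with the leave-one-out covariates $X_i=\hat r^{(i)}(S_i)$.

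\begin{theorem}\label{th3}
Under Assumptions \ref{a1} and \ref{a4},
\[
\sup_{x\in I}|\check m(x)-\tilde m(x)-\Psi(x,\hat r)|\prec n^{-\kappa_0}.
\]
If also $\max_i|\hat r(S_i)-\hat r^{(i)}(S_i)|_H\prec\omega_n$, the same holds for $\hat m$ with the bound $n^{-\kappa_0}+\omega_n$.
\end{theorem}

A nonrandom $\hat r$ of the stated accuracy is stable, so $\kappa_0$ is optimal by Theorem~\ref{th2}(a).

\section{Examples revisited}

We return to model \eqref{two}. Let $\hat r$ be the local polynomial estimator of order $q\ge1$, computed from the full sample. It uses the kernel $L(u)=\prod_{j=1}^p\mathcal L(u_j)$ and the bandwidth $g\asymp n^{-\theta}$, where $0<\theta<1/p$.

\begin{assumption}\label{a5}
\begin{itemize}
\item[(i)] $S$ has a density $f_S$ on $[0,1]^p$ that is bounded away from zero, and $\E(|\zeta|^k\mid S)$ is bounded for every $k$. The functions $m_0$, $f_S$, $\rho$, $\E(\zeta^2\mid S=\cdot)$, $\E(\zeta^3\mid S=\cdot)$ and $\E(\zeta\varepsilon\mid S=\cdot)$ have two continuous derivatives, and $r_0$ has $\max\{3,q+1\}$.
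\item[(ii)] $I$ is compact. For every $s$ with $r_0(s)\in I$ there is a coordinate $j$ with $0<s_j<1$ and $\partial_jr_0(s)\ne0$.
\item[(iii)] $\mathcal K$ is infinitely differentiable. $\mathcal L$ is a symmetric, continuously differentiable density supported in $[-1,1]$.
\end{itemize}
\end{assumption}

Parts (i) and (iii) require more smoothness and more moments than MRS do. Part (ii) says that $I$ consists of regular values of $r_0$ on each face of the cube. It replaces their monotonicity condition. Put
\[
\tau=(ng^p)^{-1/2},\qquad\lambda=\frac{\tau+g^{q+1}}h,\qquad\bar h=\max\{g,h\},\qquad\Delta_n=g^{q+1}+(n\bar h)^{-1/2}.
\]
Let $\Gamma_n=0$ if $\rho=0$, and $\Gamma_n=\Delta_n/\bar h$ otherwise.

\begin{theorem}\label{th4}
Let Assumptions \ref{a1} and \ref{a5} hold.
\begin{itemize}
\item[(a)] If $p\theta<1-2\eta$ and $(q+1)\theta>\eta$, then $\sup_I|\Delta(x,\hat r)|\prec\Delta_n$, $\sup_I|\Gamma(x,\hat r)|\prec\Gamma_n$ and
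\[
\sup_{x\in I}|\hat m(x)-\tilde m(x)+m_0'(x)\Delta(x,\hat r)-\Gamma(x,\hat r)|
\prec\lambda\bigl\{h^2+(nh)^{-1/2}+\Delta_n+\Gamma_n\bigr\}.
\]
\item[(b)] Let $p\theta\ge1-2\eta$. Let $\varepsilon$, $\zeta$ and $S$ be independent, with $\varepsilon$ and $\zeta$ standard normal. Then for no $x\in I$ and no functions $\Psi_n$ of $(S_i,T_i)_{i\le n}$ is $\hat m(x)-\tilde m(x)-\Psi_n=o_P((nh)^{-1/2})$.
\end{itemize}
\end{theorem}

The conditions in (a) say exactly that $\lambda$ decays polynomially. The expression in braces is the oracle rate plus the bounds on the two leading terms. The remainder is smaller than this by the factor $\lambda$ throughout the range.

We say that the \emph{oracle property} holds if $\eta=1/5$ and $\sup_I|\hat m-\tilde m|=o_P(n^{-2/5})$.

\begin{corollary}\label{cor2}
Let $\eta=1/5$, and consider the models satisfying Assumptions \ref{a1} and \ref{a5}.
\begin{itemize}
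\item[(a)] Let $(q+1)\theta>2/5$. The oracle property holds in all such models with $\rho=0$ if and only if $\theta<\min\{1/5,\,3/(5p)\}$.
\item[(b)] Let $q\theta>2/5$ and $p\ge2$. The oracle property holds in all such models if and only if $\theta<\min\{1/15,\,3/(5p)\}$.
\end{itemize}
\end{corollary}

Corollary~4 of MRS has the upper limit $\min\{1/5,3/(10p)\}$ and assumes their continuity condition. Part (b) shows that the plain plug-in estimator can have the oracle property with no condition of that kind. The limit $1/15$ appears because $\Gamma$ behaves like a derivative estimator, with variance of order $(n\bar h^3)^{-1}$. Wu et al.\ (2026) find the analogous order $(nh^3)^{-1}$ for their influence function estimator.

\section{Conclusions}

Given only accuracy and entropy, the best exponent of the remainder is $\kappa^*$. For stable leave-one-out covariates it is $\kappa_0$. In two-stage regression, the expansion persists until the first-stage noise is as large as the second-stage bandwidth. These statements concern exponents, and we have not determined the logarithmic factors. They also concern the plug-in estimator. The minimax rate over all estimators, raised as a question by Wu et al.\ (2026), is not settled here.

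\appendix
\section{Appendix: Proofs}

Constants $C$ and $c$ may change from line to line, and $n$ is large. We write $\|\cdot\|_\beta$ for the $L^\beta$ norm. If measurability fails, suprema over function classes are handled with outer expectations.

\subsection{Proof of Theorem \ref{th1}}

Call $(A,\phi)$ \emph{admissible} if $\phi$ is Lipschitz with support in $[-1,1]^d$ and $A$ is a function of $Z$, possibly depending on $n$, with $\E(|A|^k\mid S)\le C_k$ for all $k$. Each entry of $z(x,r)=(M(x,r),b(x,r))$ equals $|H|^{-1}P[A\phi(U_r)]$ for an admissible pair.

Such expressions and their sample versions are Lipschitz in $x$, with constant $Cn^2(1+n^{-1}\sum_i|A_i|)$, whatever the covariates are. We may therefore replace $I$ by a subset of $n^C$ points, here and below. Since $\Pr(S\in\Sx)\le C|H|$, Rosenthal's inequality gives
\begin{equation}\label{basic}
\sup_x\Bigl|\frac1N\sum_iA_i\phi(\tilde U_i)-\frac{P[A\phi(U_0)]}{|H|}\Bigr|\prec N^{-1/2},\qquad
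\Sigma_n:=\sup_x\sum_i(1+A_i^2)\I\{S_i\in\Sx\}\prec N .
\end{equation}
For $\Sigma_n$ we use slightly enlarged sets $\Sx$ at the grid points. The same argument gives $\E\Sigma_n=O(n^cN)$ for every $c>0$.

Let $\Theta(M,b)=e_1^TM^{-1}b$, and put
\[
z_0=z(x,r_0),\quad z_1=z(x,\hat r)-z_0,\quad z_2=(\tilde M,\tilde b)-z_0,\quad z_3=(\hat M,\hat b)-(\tilde M,\tilde b)-z_1 .
\]
The first two derivatives of $\Theta$ are bounded on a ball of fixed radius around $z_0$. Hence, when $z_1,z_2,z_3$ are small,
\begin{equation}\label{red}
\begin{split}
\hat m-\tilde m-\Psi&=\Theta(z_0+z_1+z_2+z_3)-\Theta(z_0+z_2)-\Theta(z_0+z_1)+\Theta(z_0)\\
&=O(|z_3|+|z_1||z_2|).
\end{split}
\end{equation}
Define $F(r,Z)=A\,\I\{S\in\Sx\}\{\phi(U_r)-\phi(U_0)\}$. The indicator is redundant if $\sup|r-r_0|_H\le1$, and
\begin{equation}\label{lip}
|F(r,Z)-F(r',Z)|\le C|A|\,\I\{S\in\Sx\}\,|r(S)-r'(S)|_H .
\end{equation}
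On the event $\hat r\in\mathcal M_n=\prod_j\mathcal M_{n,j}$ we thus have $|z_1|\le C\lambda$. Also $z_2\prec N^{-1/2}$ by \eqref{basic}, and $\lambda N^{-1/2}\asymp n^{-\kappa_0}$. The entries of $z_3$ are bounded by the next lemma, which proves the theorem.

\begin{lemma}\label{l1}
Under Assumptions \ref{a1}--\ref{a3}, for admissible $(A,\phi)$ and $\kappa<\kappa^*$,
\[
\sup_{x\in I,\,r\in\mathcal M_n}\Bigl|\frac1N\sum_i\{F(r,Z_i)-PF(r,Z)\}\Bigr|=O_P(n^{-\kappa}).
\]
\end{lemma}

\begin{proof}
Like MRS we use chaining, but we refine all coordinates at a common resolution in the norm $|\cdot|_H$. By symmetrization, it suffices to bound the expected supremum of $N^{-1}|\sum_i\sigma_iF(r,Z_i)|$, where the $\sigma_i$ are independent random signs.

Let $u_l=2^{-l}\lambda$ for $0\le l\le\bar l=\lceil\log_2n\rceil$. For each $x$ and $r$, choose $r^l$ from a net so that $|r-r^l|_H\le u_l$ on $\Sx$. Take $r^l_j=r_{0,j}$ whenever $\lambda_j\le u_l$, so that $r^0=r_0$. The logarithm of the number of triples $(x,r^{l-1},r^l)$ is at most $C\mathcal H_l$, where
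\[
\mathcal H_l=\log n+\sum_{j:\lambda_j>u_l}n^{\nu_j}(\lambda_j/u_l)^{\alpha_j}.
\]
By \eqref{lip}, the vector $(F(r^l,Z_i)-F(r^{l-1},Z_i))_{i\le n}$ has $\ell^1$ norm at most $Cu_l\Sigma_n$ and $\ell^2$ norm at most $Cu_l\Sigma_n^{1/2}$. By the maximal inequality for finitely many sub-Gaussian variables, level $l$ contributes at most
\[
Cn^cu_l\min\{1,(\mathcal H_l/N)^{1/2}\}.
\]
The final difference $F(r,\cdot)-F(r^{\bar l},\cdot)$ contributes at most $Cn^c\lambda/n$.

Put $\bar\alpha_j=\max\{2,\alpha_j\}$. We have $\min\{1,y^{1/2}\}\le y^{1/\bar\alpha_j}$ for all $y\ge0$. Thus, for $u\le\lambda_j$,
\[
u\min\bigl\{1,(n^{\nu_j}(\lambda_j/u)^{\alpha_j}/N)^{1/2}\bigr\}\le\lambda_j\min\{1,n^{\nu_j}/N\}^{1/\bar\alpha_j}\le Cn^{-\kappa_1^*}.
\]
The term $\log n$ in $\mathcal H_l$ gives $Cn^{c-\kappa_0}(\log n)^{1/2}$. There are $O(\log n)$ levels, and $c>0$ is arbitrary.
\end{proof}

\subsection{Proof of Proposition \ref{pr1}}

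We have $\E(Y\mid S)=m_0(x)+m_0'(x)^T(r(S)-x)+\bar m+\rho-m_0'(x)^TD$. The local linear fit reproduces affine functions of $r(S)$, so
\begin{equation}\label{id}
m_h(x,r)-m_0(x)=e_1^TM(x,r)^{-1}|H|^{-1}P\bigl[\psi(U_r)\{\bar m+\rho-m_0'(x)^TD\}\bigr].
\end{equation}
The integrand vanishes outside $\Sx$. Replacing $r$ by $r_0$ changes $M(x,r)^{-1}$ and $\psi(U_r)$ by $O(\lambda)$. Hence the term with $\bar m$ differs from $m_h(x,r_0)-m_0(x)$ by $O(\lambda\max_jh_j^2)$. The term with $D$ is $-m_0'(x)^T\Delta+O(\lambda n^{-\delta_{\min}})$. Finally, $P[\psi(U_0)\rho]=0$ and $\psi(U_r)=\psi(U_0)+\psi'(U_0)H^{-1}D+O(\lambda^2)$. The term with $\rho$ is therefore $\Gamma+O(\|\rho\|_\infty\lambda^2)$. \qed

\subsection{Proof of Theorem \ref{th2}}

Let $S=(R,S_{d+1})$ be uniform on $[0,1]^d\times[-1,1]$. Then $M(x,r_0)=\operatorname{diag}(1,\mu_2,\dots,\mu_2)$ with $\mu_2=\int u^2\mathcal K(u)\,du$.

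Since $\mathcal K'$ rises from zero to positive values, there is an open interval on which $\mathcal K$, $\mathcal K'$ and $\mathcal K''$ are positive. Hence there is a cube $Q$ on a neighborhood of which all $\partial_jK$ and $\partial_j^2K$ exceed some $c>0$, and each $u_j^2-\mu_2$ has a fixed sign and is bounded away from zero. Let $\mathbf e_j$ be the $j$th unit vector of $\IR^d$.

\medskip\noindent\emph{Part (a).}
Let the $Y_i$ and $T_i$ be random signs, independent of each other and of the design. Let $V_0$ be a large integer. Choose an amplitude $a$ and an integer $V$ as follows.
\begin{itemize}
\item If $\kappa^*=\kappa_0$, let $j$ minimize $\delta_j-\eta_j$, and put $a=\lambda_j/\log n$ and $V=V_0$.
\item Otherwise let $j$ attain $\kappa_1^*$. If $\alpha_j\le2$ or $\nu_j\ge1-\eta_+$, put $a=\lambda_j/\log n$ and $V=\max\{V_0,\lfloor\min(n^{\nu_j},N)\rfloor\}$.
\item In the remaining case, put $a=\lambda_j(n^{\nu_j}/N)^{1/\alpha_j}/\log n$ and $V=\lfloor N\rfloor$.
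\end{itemize}
In every case,
\[
V_0\le V\le N,\qquad V\le V_0+(ah_j)^{-\alpha_j}n^{\xi_j},\qquad a(V/N)^{1/2}\ge cn^{-\kappa^*}/\log n .
\]
Split $Q$ into sets $Q_1,\dots,Q_V$ of equal volume. For $\sigma\in\{0,1\}^V$, put
\[
r_\sigma(S)=R+ah_j\mathbf e_j\sum_v\sigma_v\I\{U_0\in Q_v\}.
\]
One ball covers this class at radii $t\ge ah_j$, and $2^V$ balls cover it at smaller radii. So Assumptions \ref{a2} and \ref{a3} hold with $C_M=e^{V_0}$. Define
\[
X_v=\sum_i\I\{\tilde U_i\in Q_v\}\{\psi(\tilde U_i+a\mathbf e_j)-\psi(\tilde U_i)\}Y_i ,
\]
with first coordinate $X_{v1}$. Let $\hat r=r_\sigma$ with $\sigma_v=\I\{T_1X_{v1}>0\}$. Then $\hat b-\tilde b=N^{-1}\sum_v\sigma_vX_v$. Its first coordinate is $T_1\Xi$, where $\Xi=N^{-1}\sum_v\max\{0,T_1X_{v1}\}$.

The following constants do not depend on $V_0$. Since $V\le N$, we have $\E X_{v1}^2\ge ca^2N/V$ and $\E|X_v|^4\le Ca^4(N/V)^2$. H\"older's inequality gives $\E\Xi\ge c_1a(V/N)^{1/2}$, and also $\E|\hat b-\tilde b|\le Ca(V/N)^{1/2}$. The Efron--Stein inequality for the i.i.d.\ pairs $(S_i,T_1Y_i)$ gives $\operatorname{Var}\Xi\le Ca^2/N$. Moreover, $\tilde M\to M(x,r_0)$ in probability, $|\hat M-\tilde M|\le Ca$ with probability tending to one, and $\E|\tilde b|^2\le C/N$. Therefore
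\[
\hat m-\tilde m=e_1^T\hat M^{-1}(\hat b-\tilde b)+e_1^T(\hat M^{-1}-\tilde M^{-1})\tilde b
=T_1\E\Xi+o_P\bigl(a(V/N)^{1/2}\bigr)+O_P(aN^{-1/2}),
\]
where the last bound is uniform in $V_0$. For large $V_0$, the event $|\hat m-\tilde m|\ge t_n:=c_1a(V/N)^{1/2}/2$ eventually has probability at least $0.9$.

Now change the signs of $T_1$ and of all the $Y_i$. This preserves the distribution of the data, fixes $\hat r$ and the design, and changes the sign of $\hat m-\tilde m$. Hence
\[
\Pr(|\hat m-\tilde m-\Psi_n|\ge t_n)\ge\tfrac12\Pr(|\hat m-\tilde m|\ge t_n),
\]
which proves the first claim. For the second, use the first choice of $(a,V)$. One of the $2^{V_0}$ fixed functions $r_\sigma$ then gives $|\hat m-\tilde m|\ge t_n$ with probability at least $0.9\cdot2^{-V_0}$, and the same symmetry applies.

\medskip\noindent\emph{Part (b).}
If the minimum in question equals $\kappa^*$, use part (a). Otherwise it is below $\kappa_0$. For a nonrandom $\hat r=r$, Theorem~\ref{th1} holds for all $\kappa<\kappa_0$. It thus suffices, for $l=2,3,4$, to find $r$ for which $\mathcal E=\Psi+m_0'^T\Delta-\Gamma$ satisfies $|\mathcal E|\ge cn^{-\kappa_l}/\log^2n$, with $\rho=0$ for $l=2,3$. Let $k$ minimize $\delta_k-\eta_k$, and put $a=\lambda_k/\log n$.

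For $\kappa_2$, let $\eta_j=\eta_{\min}$, $Y=(R_j-x_j)^2$ and $U_r=U_0+a\mathbf e_k\I\{U_0\in Q\}$. Then $m_0'(x)=0$, and $P[\psi(U_0)(U_{0,j}^2-\mu_2)]=0$ by symmetry. Consequently,
\[
\mathcal E=h_j^2\int_Q\{K(u+a\mathbf e_k)-K(u)\}(u_j^2-\mu_2)\,du+O(h_j^2a^2),
\]
and $|\mathcal E|\ge ch_j^2a$.

The other two examples use a rearrangement. Let $v=o(1)$ be a vector with $v_k=a$, and let $E=\{u\in Q:\lfloor u_k/a\rfloor\text{ is even}\}$. The sets $E$ and $E+v$ are disjoint and have volume at least $c$. Let $\Phi$ exchange them by translation and fix all other points. This map preserves Lebesgue measure.

For $\kappa_3$, let $\delta_j=\delta_{\min}$ and $Y=R_j$. Take $v_i=\lambda_i/\log n$ for $i\in\{j,k\}$, $v_i=0$ otherwise, and $U_r=\Phi(U_0)$. Then $M(x,r)=M(x,r_0)$, and \eqref{id} gives
\[
\mathcal E=-2h_jv_j\int_E\{K(u+v)-K(u)\}\,du\le-ch_jv_ja .
\]

For $\kappa_4$, let $Y=S_{d+1}$, so that $m_0=0$ and $\rho=S_{d+1}$. Take $v=a\mathbf e_k$. Let $U_r=\Phi(U_0)$ if $S_{d+1}>0$, and $U_r=U_0$ otherwise. Then $(r(S),Y)$ has the same law as $(R,Y)$. Thus $\Psi=0$. Also $\E(\rho\mid r(S))=0$, so the continuity condition of MRS holds. However,
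\[
\mathcal E=-\Gamma=\frac a4\int_E\{\partial_kK(u+v)-\partial_kK(u)\}\,du\asymp a^2 . \qquad\qed
\]

\subsection{Proof of Theorem \ref{th3}}

Apply \eqref{red} with $(\check M,\check b)$ in place of $(\hat M,\hat b)$. We have $z_1\prec\lambda$ and $z_2\prec N^{-1/2}$, and the lemma below gives $z_3\prec\lambda N^{-1/2}$. This proves the first claim. For the second we may assume $\omega_n\le\lambda$. By \eqref{basic} and \eqref{lip}, $(\hat M,\hat b)-(\check M,\check b)\prec\omega_n$, and so $\hat m-\check m\prec\omega_n$.

\begin{lemma}\label{l2}
Under Assumptions \ref{a1} and \ref{a4}, for admissible $(A,\phi)$,
\[
\sup_{x\in I}\Bigl|\frac1N\sum_i\{F(\hat r^{(i)},Z_i)-PF(\hat r,Z)\}\Bigr|\prec\lambda N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Truncate the $j$th component of each estimator to $[r_{0,j}-h_j,r_{0,j}+h_j]$. This preserves Assumption~\ref{a4}, and it changes $\hat r$ and the $\hat r^{(i)}$ only with probability $O(n^{-C})$. The variables in that assumption are now at most $4n$. So their $\prec$ bounds hold in every $L^\beta$, up to a factor $n^c$.

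Fix $x$. By \eqref{lip} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_i|PF(\hat r^{(i)},Z)-PF(\hat r,Z)|\le\frac{Cn^{1/2}}N\,P\Bigl[\I\{S\in\Sx\}\Bigl(\sum_i|\hat r^{(i)}(S)-\hat r(S)|_H^2\Bigr)^{1/2}\Bigr].
\]
By Minkowski's inequality this is $O_\prec(\lambda n^{-1/2})$. It remains to bound
\[
W=\sum_i\{F(\hat r^{(i)},Z_i)-PF(\hat r^{(i)},Z)\}.
\]

Take i.i.d.\ observations $Z_i^+,Z_i^-$ and independent random signs $\sigma_i$. Realize the sample and its copy as $Z_i=Z_i^{\sigma_i}$ and $Z_i'=Z_i^{-\sigma_i}$. The variable $u_i=F(\hat r^{(i)},Z_i^+)-F(\hat r^{(i)},Z_i^-)$ does not depend on $\sigma_i$, and
\[
W=\E\Bigl(\sum_i\sigma_iu_i\Bigm|Z_1,\dots,Z_n\Bigr).
\]
Apply Lemma~\ref{l4} below, conditionally on all the $Z_i^\pm$. With Jensen's inequality, it gives $\|W\|_\beta\le C_\beta\log n\,\|\Lambda\|_{4\beta}$, where $\Lambda^2=\sum_iu_i^2+\sum_{i,k}(\partial_ku_i)^2$.

Changing $\sigma_k$ turns $\hat r^{(i)}$ into $\hat r^{(i,k)}$. Thus \eqref{lip} yields
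\[
\Lambda^2\le C\sum_{i,\pm}(A_i^\pm)^2\I\{S_i^\pm\in\Sx\}\Bigl\{|(\hat r^{(i)}-r_0)(S_i^\pm)|_H^2+\sum_{k\ne i}|(\hat r^{(i)}-\hat r^{(i,k)})(S_i^\pm)|_H^2\Bigr\}.
\]
The points $S_i^\pm$ are independent of the estimators in the braces. So the braces are $O_\prec(\lambda^2)$, and $\Lambda^2\prec N\lambda^2$ by \eqref{basic}. Since also $\Lambda^2\le Cn\sum_{i,\pm}(A_i^\pm)^2$, we get $\|\Lambda\|_{4\beta}=O(n^cN^{1/2}\lambda)$ for all $\beta$ and $c>0$. Markov's inequality and a union bound over the grid finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

\emph{The first stage.}
Let $\mu(u)$ be the vector of monomials of degree at most $q$, and put $t_i=(S_i-s)/g$. Then $\hat r(s)=\sum_iW_i(s)T_i$, where
\[
W_i(s)=\tau^2e_1^TG_n(s)^{-1}(L\mu)(t_i),\qquad G_n(s)=\tau^2\sum_i(L\mu\mu^T)(t_i).
\]
The eigenvalues of $G(s)=\E G_n(s)$ are bounded above and away from zero. Bernstein's inequality on a grid gives $\sup_s|G_n-G|\prec\tau$.

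Consequently, outside a set of designs of probability $O(n^{-C})$, $G_n^{-1}$ is uniformly bounded and each cube of side $2g$ contains at most $Cng^p$ design points. We restrict attention to these designs. Writing $[F]=|F|+g|\nabla F|$, we have
\begin{equation}\label{wt}
[W_i](s)\le C\tau^2\,\I\{\|S_i-s\|_\infty\le g\}.
\end{equation}
Decompose $D=\hat r-r_0=D_A+D_B$, where $D_A=\sum_iW_i\zeta_i$. The weights reproduce polynomials of degree $q$. Subtracting the Taylor polynomial of $r_0$ at the point considered gives the first bound below, and Rosenthal's inequality, conditionally on the design, gives the second:
\begin{equation}\label{dab}
[D_B](s)\le Cg^{q+1},\qquad\|[D_A](s)\|_\beta\le C_\beta\tau .
\end{equation}
A grid argument yields $\sup|D|\prec\lambda h$.

Let $\hat r^{(i)}$ be the estimator without $Z_i$. Deleting or adding an observation with design point $S_k$ changes $G_n(s)$ and $\tau^2\sum_i(L\mu)(t_i)T_i$ by $O_\prec(\tau^2)\I\{\|S_k-s\|_\infty\le g\}$. The same bound therefore holds for the change in the estimate at $s$. The squared changes sum to $O_\prec(\tau^4ng^p)=O_\prec(\tau^2)$. So Assumption~\ref{a4} holds in case (a).

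The deletion formula for least squares reads $\hat r(S_i)-\hat r^{(i)}(S_i)=W_i(S_i)\{T_i-\hat r^{(i)}(S_i)\}$. In case (a) it gives, uniformly in $i$,
\begin{equation}\label{own}
\hat U_i-\check U_i=\frac{\tau^2}h\{\ell(S_i)\zeta_i+O_\prec(h)\},\qquad\ell(s)=L(0)\,e_1^TG(s)^{-1}e_1 .
\end{equation}

Call a nonrandom function $a$ on $[0,1]^p$, possibly depending on $n$, \emph{regular} if it is bounded and, for all $j$ and $c>0$, its first two derivatives in $s_j$ are bounded on $\{c\le s_j\le1-c\}$, uniformly in large $n$. The entries of $G(s)=\int(L\mu\mu^T)(u)f_S(s+gu)\,du$ are regular, because the domain of integration does not depend on $s_j$ when $g\le s_j\le1-g$. Hence $\ell$ is regular. Put
\[
J_k(\chi,a)=h^{-1}P\bigl[\chi(U_0)\{D(S)/h\}^ka(S)\bigr].
\]
Lemma~\ref{l3} below bounds these quantities.

\medskip\noindent\emph{Part (a): the population term.}
We expand $\psi(U_{\hat r})=\psi(U_0+D/h)$ in powers of $D/h$. Since $\lambda$ decays polynomially, a fixed number of terms leaves an error $O_\prec(n^{-2})$, which we omit. Lemma~\ref{l3} with $l=1$ gives
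\begin{equation}\label{e1}
h^{-1}P[\psi(U_{\hat r})D]=h\sum_{k\ge0}\frac{J_{k+1}(\psi^{(k)},1)}{k!}=hJ_1(\psi,1)+O_\prec\bigl(\lambda(h^2+\Delta_n)\bigr).
\end{equation}
Since $J_0(\psi,\rho)=0$, the lemma with $l=2$ gives
\begin{equation}\label{e2}
h^{-1}P[\psi(U_{\hat r})\rho]=\sum_{k\ge1}\frac{J_k(\psi^{(k)},\rho)}{k!}=J_1(\psi',\rho)+O_\prec\bigl(\lambda(h^2+\Gamma_n)\bigr).
\end{equation}
The lemma also gives $hJ_1(\psi,1)\prec\Delta_n$ and $J_1(\psi',\rho)\prec\Gamma_n$. Multiplied by $e_1^TM(x,r_0)^{-1}$, these two vectors are $\Delta$ and $\Gamma$. Insert \eqref{e1} and \eqref{e2} into \eqref{id}, and use $M(x,\hat r)^{-1}=M(x,r_0)^{-1}+O_\prec(\lambda)$. This shows that
\begin{equation}\label{e3}
\Psi(x,\hat r)=-m_0'(x)\Delta+\Gamma+O_\prec\bigl(\lambda(h^2+\Delta_n+\Gamma_n)\bigr).
\end{equation}

\medskip\noindent\emph{Part (a): the effect of each observation on its own covariate.}
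Subtract $m_0(x)$ from all responses. This does not change
\[
\hat m-\check m=e_1^T\hat M^{-1}\bigl\{(\hat b-\check b)-(\hat M-\check M)\check M^{-1}\check b\bigr\},
\]
and the responses with $S_i\in\Sx$ become $\varepsilon_i+O(h)$. Note that $\tau^2/h\le\lambda^2h$. By \eqref{basic} and \eqref{own}, we have $\hat M-\check M\prec\tau^2/h$ and
\[
\check b=\frac1N\sum_i\psi(\check U_i)\varepsilon_i+O_\prec(h),\qquad
\hat b-\check b=\frac{\tau^2}h\Bigl\{\frac1N\sum_i\psi'(\check U_i)\ell(S_i)\zeta_i\varepsilon_i+O_\prec(h)\Bigr\}.
\]
By Lemma~\ref{l2} and \eqref{basic}, the two averages equal $h^{-1}P[\psi(U_{\hat r})\rho]$ and $h^{-1}P[\psi'(U_{\hat r})a]$ up to $O_\prec(N^{-1/2})$. Here $a(s)=\ell(s)\E(\zeta\varepsilon\mid S=s)$ is regular. Both integrals are $O_\prec(h+\Delta_n/\bar h)$. For the first this follows from \eqref{e2}. For the second, expand it as $\sum_{k\ge0}J_k(\psi^{(k+1)},a)/k!$ and use Lemma~\ref{l3} with $l=1$. Therefore
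\[
\hat m-\check m\prec\lambda^2(h^2+N^{-1/2}+\Delta_n).
\]
Together with Theorem~\ref{th3} and \eqref{e3}, this proves (a).

\medskip\noindent\emph{Part (b).}
Write $\hat m=\sum_i\hat\gamma_iY_i$ and $\tilde m=\sum_i\tilde\gamma_iY_i$. With probability tending to one, the $\tilde\gamma_i$ sum to one, are bounded by $C/N$, and at most $CN$ of them are nonzero. Hence there is a set $\mathcal J$ of at least $cN$ indices, determined by the design, on which $|\tilde\gamma_i|\ge c/N$.

Given the design, $\hat r(S_i)$ is normal with variance $\sum_kW_k(S_i)^2$. These weights sum to one and at most $Cng^p$ are nonzero. So the variance is at least $c\tau^2\ge ch^2$. Thus $|\hat r(S_i)-x|>h$, and hence $\hat\gamma_i=0$, with conditional probability at least some $c_2>0$. With probability at least $c_2/2$, this occurs for a fraction at least $c_2/2$ of $\mathcal J$. In that case $\sum_i(\hat\gamma_i-\tilde\gamma_i)^2\ge c/N$. Given all the $(S_i,T_i)$, the variable $\hat m-\tilde m-\Psi_n$ is normal with exactly this variance. So it is not $o_P(N^{-1/2})$. \qed

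\begin{lemma}\label{l3}
Let the conditions of Theorem \ref{th4}(a) hold. Let $a$ be regular and let $\chi$ be smooth with support in $[-1,1]$. Then $\sup_I|J_1(\chi,a)|\prec\Delta_n/h$. For $l\in\{1,2\}$ and fixed $k\ge0$,
\[
\sup_{x\in I}|J_k(\chi^{(l)},a)|\prec\I\{k\ne1\}\lambda^kh^l+\I\{k\ne0\}\lambda^{k-1}\Delta_n/\bar h .
\]
\end{lemma}

\begin{proof}
By a grid argument we may fix $x$. By Assumption~\ref{a5}(ii) and a smooth partition of unity near $r_0^{-1}(I)$, we may assume that $a$ is supported in a box $\mathcal O$ on which $c\le s_j\le1-c$ and $|\partial_jr_0|\ge c$ for some $j$. The set $\mathcal S=\Sx\cap\mathcal O$ has volume $O(h)$. Its intersection with a cube of side $2g$ has volume $O(g^ph/\bar h)$. Therefore the numbers
\[
c_i=h^{-1}\tau^2\operatorname{vol}\{s\in\mathcal S:\|S_i-s\|_\infty\le g\}
\]
satisfy $c_i\le C/(n\bar h)$ and $\E c_i\le C/n$. On the designs considered, also $\sum_ic_i\le C$.

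For $F$ supported in $\mathcal O$, integration by parts in $s_j$ has no boundary terms:
\begin{equation}\label{ibp}
\int\chi'(U_0)F\,ds=-h\int\chi(U_0)\,\partial_j(F/\partial_jr_0)\,ds .
\end{equation}
Use this once if $g>h$, and not at all otherwise. For $l\ge1$ and any continuously differentiable $F$, we obtain
\begin{equation}\label{ibp2}
\bigl|h^{-1}P[\chi^{(l)}(U_0)Fa]\bigr|\le\frac C{\bar h}\int_{\mathcal S}[F]\,ds .
\end{equation}
For $l=0$ the same bound holds with $h$ in place of $\bar h$. The case $k=0$ of the lemma follows from $l$ applications of \eqref{ibp}. Now let $k\ge1$.

\emph{Bias.} We have $[F_1F_2]\le[F_1][F_2]$. By \eqref{dab} and \eqref{ibp2}, replacing $D$ by $D_A$ changes $J_k$ by $O_\prec(\lambda^{k-1}g^{q+1}/\bar h)$. Call the result $J$.

\emph{Fluctuation.} Condition on the design, and replace $\zeta_i$ by a conditionally independent copy. By \eqref{wt}, \eqref{dab} and \eqref{ibp2}, the change in $J$ has $L^\beta$ norm at most $C_\beta\lambda^{k-1}c_i/\bar h$. This also bounds the $i$th increment of the Doob martingale of $J$. Since $\sum_ic_i^2\le C/(n\bar h)$, Burkholder's inequality gives
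\[
J-\E(J\mid S_1,\dots,S_n)\prec\lambda^{k-1}(n\bar h)^{-1/2}/\bar h .
\]
For $k=1$ the conditional mean is zero. This proves all claims for $k=1$, including the first claim of the lemma.

\emph{Mean.} Let $k\ge2$, and consider the conditional cumulants of $D_A(s)/\tau$. The first is zero. The second is $e_1^TG_n^{-1}V_nG_n^{-1}e_1$, where
\[
V_n(s)=\tau^2\sum_i(L^2\mu\mu^T)(t_i)\,\E(\zeta_i^2\mid S_i).
\]
As for $G_n$, the mean $\E V_n$ is regular and $\sup_s|V_n-\E V_n|\prec\tau$. By the same argument, the third cumulant is $\tau\{a_3(s)+O_\prec(\tau)\}$, with the regular function
\[
a_3(s)=\int\{e_1^TG(s)^{-1}(L\mu)(u)\}^3\,\E(\zeta^3\mid S=s+gu)f_S(s+gu)\,du .
\]
Each higher cumulant is $O(\tau^2)$ by \eqref{wt}. Express the $k$th moment through cumulants, and expand it to first order in $(G_n,V_n)$. Uniformly in $s$,
\[
\E\bigl[(D_A(s)/\tau)^k\mid S_1,\dots,S_n\bigr]=a^*(s)+B_s\bigl(G_n(s)-G(s),\,V_n(s)-\E V_n(s)\bigr)+O_\prec(\tau^2),
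\]
where $a^*$ is regular and $B_s$ is a bounded nonrandom linear form.

Integrate this against $h^{-1}\chi^{(l)}(U_0)af_S$. The first term gives $O(h^l)$ by \eqref{ibp}. The last gives $O_\prec(h^2)$, since $\tau\le h$. The middle term gives $\sum_i(X_i-\E X_i)$ with i.i.d.\ variables $|X_i|\le Cc_i$. This is $O_\prec((n\bar h)^{-1/2})$ by Bernstein's inequality. Hence the conditional mean of $J$ is $O_\prec(\lambda^k(h^l+\Delta_n))$, which completes the proof.
\end{proof}

\subsection{Proof of Corollary \ref{cor2}}

Under the stated bounds on $\theta$, we have $g>h$. Then $\Delta_n$, and in case (b) also $\Gamma_n=g^q+(ng^3)^{-1/2}$, is polynomially smaller than $n^{-2/5}$. Sufficiency follows from Theorem~\ref{th4}(a). Theorem~\ref{th4}(b) shows that $p\theta<3/5$ is necessary.

Now let $p\theta<3/5$. Take $S$ uniform, $r_0(s)=s_p$, $x=1/2$, and $\zeta$ standard normal and independent of $S$. Then $D_B=0$. So $\Delta$ and $\Gamma$ have the form $\sum_i\gamma_i\zeta_i$, where the weights depend only on the design. They vanish unless $|S_{ip}-x|\le2\bar h$, which leaves at most $Cn\bar h$ indices with probability tending to one.

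For (a), let $Y=S_p$. The weights of $\Delta$ sum to one, so $\sum_i\gamma_i^2\ge c/(n\bar h)$. If $\theta\ge1/5$, then $\Delta$ is not $o_P(n^{-2/5})$, whereas the remainder in Theorem~\ref{th4}(a) is.

For (b), let $Y=S_1-1/2$, so that $m_0=0$ and $\rho(s)=s_1-1/2$. The conditions on $\theta$ and $p$ force $q\ge2$. So the first stage reproduces $\varphi(s)=(s_1-1/2)(s_p-x)$, and the weights of $\Gamma$ satisfy
\[
\sum_i\gamma_i\varphi(S_i)=\frac1{12}\int u\,\mathcal K'(u)\,du=-\frac1{12}.
\]
The Cauchy--Schwarz inequality gives $\sum_i\gamma_i^2\ge c/(n\bar h^3)$. If $\theta\ge1/15$, then $(n\bar h^3)^{-1/2}\ge cn^{-2/5}$, and the remainder is $o_P((n\bar h^3)^{-1/2})$. Hence the oracle property fails. \qed

\subsection{A moment inequality for random signs}

For a function $f$ of independent random signs $\sigma_1,\dots,\sigma_n$, put $\partial_kf=\frac12(f|_{\sigma_k=1}-f|_{\sigma_k=-1})$. The next lemma is a discrete analogue of Meyer's inequality for the divergence operator. It is closely related to the Riesz transform estimates of Lust-Piquard (1998) and Ivanisvili and Volberg (2021), and we do not claim it as new. We give a direct proof. Cutting the semigroup at a time of order $1/n$ is an idea of Pisier (1986).

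\begin{lemma}\label{l4}
Let $n\ge2$ and $\beta\ge2$. If $u_i$ does not depend on $\sigma_i$, then
\[
\Bigl\|\sum_i\sigma_iu_i\Bigr\|_\beta\le C_\beta\log n\,\|\Lambda\|_{4\beta},\qquad\Lambda^2=\sum_iu_i^2+\sum_{i,k}(\partial_ku_i)^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N=\sum_k\sigma_k\partial_k$ and $\mathcal T_t=e^{-t\mathcal N}$. Let $\mathcal J$ be a random set containing each index independently with probability $\pi=1-e^{-t}$. Checking on monomials shows that $\mathcal T_tf=\E_{\mathcal J}\E(f\mid\sigma_{\mathcal J^c})$. So $\mathcal T_t$ is a contraction on $L^\beta$.

We first prove the following bound. If the $v_i$ take values in a Euclidean space and $v_i$ does not depend on $\sigma_i$, then for $0<t\le1$,
\begin{equation}\label{sg}
\Bigl\|\mathcal T_t\sum_i\sigma_iv_i\Bigr\|_\beta\le C_\beta t^{-1/2}B,\qquad B=\Bigl\|\Bigl(\sum_i|v_i|^2\Bigr)^{1/2}\Bigr\|_{2\beta}.
\end{equation}
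Split each $v_i$ according to whether $|v_i|>\pi^{1/2}B$. Neither part depends on $\sigma_i$. The sum of the large parts is at most $\sum_i|v_i|^2/(\pi^{1/2}B)$, so its $L^\beta$ norm is at most $\pi^{-1/2}B$.

It remains to treat $v_i$ with $|v_i|^2\le\pi B^2$. Since $v_i$ does not depend on $\sigma_i$,
\[
\mathcal T_t\sum_i\sigma_iv_i=\frac{1-\pi}\pi\,\E_{\mathcal J}\sum_{i\in\mathcal J}\sigma_i\,\E(v_i\mid\sigma_{\mathcal J^c}).
\]
Apply the Khintchine--Kahane inequality, given $\mathcal J$ and $\sigma_{\mathcal J^c}$, and then Jensen's inequality. The $L^\beta$ norm is at most $C_\beta\pi^{-1}\|(\sum_{i\in\mathcal J}|v_i|^2)^{1/2}\|_\beta$, where this norm includes the average over $\mathcal J$. Rosenthal's inequality, given $\sigma$, yields
\[
\E\Bigl(\sum_{i\in\mathcal J}|v_i|^2\Bigr)^{\beta/2}\le C_\beta\,\E\Bigl\{\Bigl(\pi\sum_i|v_i|^2\Bigr)^{\beta/2}+(\pi B^2)^{\beta/2-1}\pi\sum_i|v_i|^2\Bigr\}\le C_\beta(\pi B^2)^{\beta/2}.
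\]
As $\pi\ge t/2$, this proves \eqref{sg}.

Now let $W=\sum_i\sigma_iu_i$, $u=(u_k)_k$ and $\nabla=(\partial_k)_k$. Then
\[
\nabla W=u+\sum_i\sigma_i\nabla u_i,\qquad\nabla\mathcal T_t=e^{-t}\mathcal T_t\nabla,\qquad\mathcal N\mathcal T_{2t}W=\mathcal T_t\sum_k\sigma_k\partial_k\mathcal T_tW .
\]
Two applications of \eqref{sg} give
\[
\|\mathcal N\mathcal T_{2t}W\|_\beta\le C_\beta t^{-1/2}\|\mathcal T_t\nabla W\|_{2\beta}\le C_\beta t^{-1}\|\Lambda\|_{4\beta}.
\]
Finally, write
\[
W=(W-\mathcal T_{1/(2n)}W)+\int_{1/(2n)}^1\mathcal N\mathcal T_tW\,dt+\mathcal T_1W .
\]
The operator $\mathcal N$ has norm at most $n$ on $L^\beta$, so the first term has norm at most $\frac12\|W\|_\beta$. The other two have norm at most $C_\beta\log n\,\|\Lambda\|_{4\beta}$.
\end{proof}

\end{document}
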